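# Dimensional reduction of principal bundles along arbitrary flag bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Cónsul, Biswas and García-Prada established dimensional reduction for equivariant principal bundles on $X\times G/P$, for $X$ projective and a product Kähler metric. We let $X$ be any compact complex manifold, replace the product by the flag bundle $M=\mathcal G/P$ of any holomorphic principal $G$-bundle $\mathcal G$, and allow any Gauduchon metric on $M$. In general $M$ is not flat and carries no action of $G$. We show that dimensional reduction preserves Harder–Narasimhan filtrations if and only if the pullback of $\mathcal G$ to $M$ is semistable. When this pullback is polystable, we prove a Hitchin–Kobayashi correspondence with a vortex equation on $X$, and a criterion for stability.

## 1. Introduction

### 1.1 Previous results

Let $G$ be a connected complex semisimple group, $P\subsetneq G$ a parabolic subgroup, $Y=G/P$, and $H$ a connected complex reductive group.

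For $X$ compact Kähler, Álvarez-Cónsul and García-Prada [AG] identified $G$-equivariant vector bundles on $X\times Y$ with bundles on $X$ over a quiver with relations $(Q,\mathcal K)$. They also matched the stability conditions and gauge equations.

For principal bundles, Álvarez-Cónsul, Biswas and García-Prada [ABG, Theorems 3.4, 4.9, 4.10] proved the following. Let $X$ be projective and $G$ simply connected, and give $X\times Y$ an invariant product Kähler metric. Then equivariant $H$-bundles correspond to $H$-torsors in $(Q,\mathcal K)$-bundles. The correspondence preserves semistability and polystability. Polystability is equivalent to solvability of the quiver vortex equations on the adjoint bundle.

The other closest results I know are these.

* Bradlow, Glazebrook and Kamber [BGK] reduce a perturbed Hermitian–Einstein equation for two-step extensions of vector bundles on $Y$-bundles that are *flat with compact holonomy*. Their extensions need not be equivariant, so their results are not contained in ours.
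* Equivariant Hitchin–Kobayashi correspondences, from [GP] to the recent [GKO], require a group acting on the manifold.
* The correspondences for principal pairs in [BGM], and in [LT2] over Gauduchon manifolds, treat general vortex equations on $X$. They do not give the comparison with stability on a flag bundle proved here.
* Sektnan and Tipler [ST] show that pullbacks of stable bundles along submersions are stable for adiabatic Kähler classes.

### 1.2 Setting

Let $X$ be a compact connected complex manifold of dimension $n\ge1$, and $q:\mathcal G\to X$ a holomorphic principal $G$-bundle. Put
$$\pi:M=\mathcal G/P\to X,\qquad m=\dim Y,\qquad N=n+m.$$

Choose a maximal torus and positive roots so that $\mathfrak p$ contains the negative root spaces. Write $P=U\rtimes L$ for the Levi decomposition. Let $\Sigma$ be the set of simple roots that are not roots of $L$. The fundamental weights $\varpi_\alpha$, $\alpha\in\Sigma$, form a rational basis for the characters of $P$.

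Fix maximal compact subgroups $C\subset H$ and $K\subset G$, with $K$ compatible with the torus. Then $K_L=K\cap P$ is a compact form of $L$. We write $a^*$ for minus the conjugate of $a$ with respect to $\mathfrak k$ or $\mathfrak c$, and $\mathfrak z$ for the centre of $\mathfrak h$.

Let $P$ act trivially on $X$. A $P$-equivariant holomorphic principal or vector bundle $E$ on $X$ *induces* the bundle
$$\widetilde E=(\mathcal G\times_XE)/P\to M,\qquad (g,e)\sim(gp,p^{-1}e).$$
A character $\chi$ of $P$ induces a line bundle $\mathcal L_\chi$. The group bundle $\operatorname{Ad}\mathcal G$ acts on $M$ and $\widetilde E$, fibrewise over $X$. We call a bundle on $M$ with a holomorphic lift of this action *fibrewise equivariant*. For trivial $\mathcal G$, these are the $G$-equivariant bundles.

Let $\Omega$ be **any** Gauduchon metric on $M$, so $\partial\bar\partial\Omega^{N-1}=0$. The form $\pi_*\Omega^{N-1}$ is positive and $\partial\bar\partial$-closed. It is therefore a constant multiple of $\omega^{n-1}$ for a Gauduchon metric $\omega$ on $X$, which we fix. (For $n\ge2$ take the $(n-1)$-st root [Mi]. For $n=1$ the form is constant and any $\omega$ works.) Normalize degrees of line bundles by
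$$\deg B=\frac{n\int_X iF_B\wedge\omega^{n-1}}{\int_X\omega^n},\qquad 
\deg\mathcal L=\frac{n\int_M iF_{\mathcal L}\wedge\Omega^{N-1}}{\int_M\pi^*\omega\wedge\Omega^{N-1}},$$
so that $\deg\pi^*B=\deg B$. Define $\tau$ in the centre of $\mathfrak l$, and real numbers $d_\alpha$, by
$$\chi(\tau)=\deg\mathcal L_\chi\ \text{ for all }\chi,\qquad d_\alpha=\varpi_\alpha(\tau)\quad(\alpha\in\Sigma).$$

For a $P$-invariant saturated subsheaf $S$ of a $P$-equivariant vector bundle on $X$, put
$$\deg_\tau S=\deg S+\operatorname{tr}(\tau|S).$$
The usual slope inequalities for such subsheaves define $\tau$-stability and $\tau$-semistability. A direct sum of $\tau$-stable equivariant bundles of equal $\tau$-slope is $\tau$-polystable.

A $P$-equivariant $H$-bundle $E$ is *$\tau$-semistable* or *$\tau$-polystable* if $E(W)$ is so for every irreducible $H$-module $W$. In the setting of [ABG] this is their Definition 4.7, with $\tau'_\lambda=-n_\lambda\lambda(\tau)$.

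An ordinary principal bundle is called *semistable* or *polystable* if its adjoint bundle is. An $H$-bundle $\mathcal E$ is *stable* if it is polystable and $H^0(\operatorname{ad}\mathcal E)=\mathfrak z$. For Kähler metrics these are equivalent to the usual definitions, by the results of [AB].

### 1.3 New results

Choose one homomorphism $\sigma:L\to H$ in each conjugacy class, with $\sigma(K_L)\subset C$. Write $Z$ for the centralizer of $\sigma(L)$, and $\sigma$ also for the differential.

**Theorem A.** *The following groupoids are equivalent:*

1. *fibrewise equivariant holomorphic $H$-bundles on $M$;*
2. *$P$-equivariant holomorphic $H$-bundles on $X$;*
3. *triples $(\sigma,E_Z,\varphi)$, where $E_Z$ is a holomorphic $Z$-bundle on $X$ and $\varphi$ is a holomorphic section of $E_Z(\operatorname{Hom}_L(\mathfrak u,\mathfrak h))$ with $\varphi([a,b])=[\varphi(a),\varphi(b)]$;*
4. *$H$-torsors in holomorphic $(Q,\mathcal K)$-bundles on $X$, that is, exact faithful tensor functors from $\operatorname{Rep}H$ to such bundles.*

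**Theorem B.** *The following are equivalent:*

* *(a) $\mathcal G$ is semistable and $d_\alpha\ge0$ for all $\alpha\in\Sigma$;*
* *(b) $\pi^*\mathcal G$ is semistable;*
* *(c) for every $P$-equivariant vector bundle $V$, the Harder–Narasimhan filtration of $\widetilde V$ is induced by a $P$-invariant filtration of $V$.*

*When they hold, a $P$-equivariant $H$-bundle $E$ is $\tau$-semistable if and only if $\widetilde E$ is semistable.*

*For arbitrary $\mathcal G$ and $\Omega$, if $V$ is $\tau$-semistable, then consecutive Harder–Narasimhan slopes of $\widetilde V$ differ by at most $\kappa=\mu_{\max}(\pi^*\operatorname{ad}\mathcal G)$. This bound is sharp.*

The next two theorems use the condition
$$\mathcal G\text{ is polystable, and } d_\alpha>0\text{ for all }\alpha\in\Sigma.\tag{$\ast$}$$
By Proposition 6.3, $(\ast)$ is equivalent to polystability of $\pi^*\mathcal G$, and neither half of it can be dropped from Theorem C. In particular, $(\ast)$ holds for every Gauduchon metric on $X\times Y$.

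Call a $K_L$-invariant Hermitian inner product on $\mathfrak u$ *adapted* if an orthonormal basis $e_1,\dots,e_m$ satisfies $\sum_j[e_j^*,e_j]=\tau$.

**Theorem C.** *Assume $(\ast)$. Then adapted inner products exist. Fix one. For $E=(\sigma,E_Z,\varphi)$ the following are equivalent:*

1. *$E$ is $\tau$-polystable;*
2. *$E_Z$ has a smooth reduction $h$ to $C\cap Z$ such that, for a constant $c\in\mathfrak z$,*
$$i\Lambda_\omega F_h+\sum_j[\varphi(e_j),\varphi(e_j)^*]+\sigma(\tau)=c;\tag{V}$$
3. *$\widetilde E$ is polystable with respect to $\Omega$;*
4. *$\widetilde E$ has a Hermitian–Einstein metric with respect to $\Omega$.*

*Likewise, a $P$-equivariant vector bundle $V$ is $\tau$-polystable if and only if $\widetilde V$ is polystable.*

**Theorem D.** *Assume $(\ast)$. Let $E$ be $\tau$-polystable, and put $\mathfrak a=H^0(X,\operatorname{ad}E)$. If $\operatorname{Hom}_P(\mathfrak g,\mathfrak a)=0$, then*
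$$H^0(M,\operatorname{ad}\widetilde E)=\mathfrak a^P.$$
*Hence $\widetilde E$ is stable if $\operatorname{Hom}_P(\mathfrak g,\mathfrak a)=0$ and $\mathfrak a^P=\mathfrak z$. For trivial $\mathcal G$ these two conditions are also necessary.*

The theorems of [ABG] are the case where $X$ is projective, $\mathcal G$ is trivial and $\Omega$ is an invariant product Kähler metric. Their vortex equation is (V) for the vector bundle $\operatorname{ad}E$. Theorem A removes projectivity and supplies the description by Higgs fields that they left to future work.

The main advance is that Theorems B–D hold for non-flat $\mathcal G$ and for metrics that need not be products, invariant or adiabatic. To my knowledge this is new even for vector bundles on projective manifolds.

Two arguments replace the missing symmetry. A second fundamental form detects which subsheaves come from $X$ (§4). An explicit metric $\Omega_0$, generally non-Kähler, has the same degree function as $\Omega$ and reduces the Hermitian–Einstein equation exactly to (V) (§5).

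## 2. Bundles on Gauduchon manifolds

We use three known facts about a holomorphic vector bundle $B$ on a compact Gauduchon manifold. Degrees are normalized here as mean values of $\operatorname{tr}i\Lambda F$, and HE means Hermitian–Einstein.

* **(F1)** $B$ is polystable if and only if it has an HE metric. Holomorphic sections of an HE bundle of degree zero are parallel. A saturated subsheaf of the same slope in a polystable bundle is a direct summand. See [LY, LT1].
* **(F2)** $B$ has a unique Harder–Narasimhan filtration [Br].
* **(F3)** $\mu_{\max}(B)$ is the infimum of the numbers $t$ for which some metric on $B$ satisfies $i\Lambda F\le t\,\mathrm{Id}$ [LZZ, Theorem 1.5].

The following consequences are standard in the Kähler case. We include proofs in the generality needed.

**Lemma 2.1.** *If $B$ is a vector bundle and $\mathcal Q$ is torsion-free, then $\mu_{\max}(B\otimes\mathcal Q)\le\mu_{\max}(B)+\mu_{\max}(\mathcal Q)$.*

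*Proof.* For locally free $\mathcal Q$ this follows from (F3), using tensor product metrics. Otherwise the manifold, say $(M,\Omega)$, has dimension $N\ge2$, and we use a resolution argument as in [GKP].

Choose a smooth modification $f:M'\to M$, an isomorphism over the complement of a set of codimension at least two, such that $\mathcal Q'=f^*\mathcal Q/\text{torsion}$ is locally free. Let $\Omega'$ be a Gauduchon metric on $M'$. Using unnormalized degrees, let $\mu_\epsilon$ be the slope defined by
$$f^*\Omega^{N-1}+\epsilon\,\Omega'^{N-1}.$$
For $\epsilon>0$ this form is the $(N-1)$-st power of a Gauduchon metric.

Strict transform matches saturated subsheaves on $M$ and $M'$. It takes $\mu$ to $\mu_0$, since exceptional divisors have degree zero for $\epsilon=0$. Therefore
$$\mu_{\max,\epsilon}(\mathcal Q')\le\mu_{\max}(\mathcal Q)+\epsilon\,\mu_{\max,\Omega'}(\mathcal Q'),$$
and similarly for $f^*B$. Apply the locally free case to the strict transform of a saturated subsheaf of $B\otimes\mathcal Q$, and let $\epsilon\to0$. ∎

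**Lemma 2.2.** *An $H$-bundle $\mathcal E$ is semistable if and only if $\mathcal E(W)$ is semistable for every irreducible $W$.*

*Proof.* The module $\mathfrak h$ is a sum of self-dual irreducible modules, whose associated bundles have degree zero. This proves the "if" part.

Conversely, $\operatorname{End}W$ is a module for the adjoint group, so it is a summand of a sum of tensor powers of $\mathfrak h$. Lemma 2.1 gives $\mu_{\max}(\operatorname{End}\mathcal E(W))\le0$. For $S\subset\mathcal E(W)$ we get
$$\mu(S)-\mu(\mathcal E(W))=\mu(S\otimes\mathcal E(W)^*)\le0.\qquad∎$$

A *metric* on $\mathcal E$ is a smooth section of $\mathcal E/C$. It is HE if its Chern connection has $i\Lambda F$ equal to a constant in $\mathfrak z$.

**Lemma 2.3.** *An $H$-bundle $\mathcal E$ is polystable if and only if it has an HE metric. If a compact group acts on $\mathcal E$ by holomorphic automorphisms covering isometries, the HE metric can be chosen invariant.*

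*Proof.* An HE metric implies polystability by (F1). For the converse, the isogeny $H\to H_{\rm ad}\times H/[H,H]$ identifies metrics and connections. Line bundles have HE metrics, so we may assume that $H$ is adjoint.

Give $\operatorname{ad}\mathcal E$ an HE metric. By (F1) the Lie bracket is parallel. Since $H=\operatorname{Aut}(\mathfrak h)^0$, the Chern connection comes from a connection of type $(1,0)$ on $\mathcal E$. Its holonomy is relatively compact, so it preserves a reduction to $C$. This reduction is HE.

Now let $H$ be general. Any two HE metrics on $\mathcal E$ have the same Chern connection $\nabla$. Indeed, by (F1) the identity maps of $\operatorname{ad}\mathcal E$ and of the associated line bundles intertwine the two connections.

Thus the HE metrics are exactly the $\nabla$-parallel sections of $\mathcal E/C$. They form the fixed set of the holonomy in $H/C$, a nonempty closed convex subset of a Hadamard manifold. The pointwise distance between two parallel sections is constant, so the compact group acts on this set by isometries. Cartan's fixed point theorem gives an invariant HE metric. ∎

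## 3. Proof of Theorem A

**(1)⇔(2).** Let $r:\mathcal G\to M$ be the projection, and let $\mathcal E$ be fibrewise equivariant. Each fibre of $\operatorname{Ad}\mathcal G$ acts simply transitively on the corresponding fibre of $\mathcal G$. Hence
$$E=\operatorname{Ad}\mathcal G\backslash r^*\mathcal E$$
is a holomorphic $H$-bundle on $X$. Locally it is the pullback of $r^*\mathcal E$ by a section of $q$. The group $P$ acts by $p[g,\varepsilon]=[gp^{-1},\varepsilon]$. The map $\varepsilon\mapsto[g,[g,\varepsilon]]$ is independent of the choice of $g$ over the base point of $\varepsilon$, and identifies $\mathcal E$ with $\widetilde E$. This construction is inverse to induction.

**(2)⇔(3).** This is a holomorphic version of the centralizer reduction used in gauge theory [Wa, SV]. For $e\in E$ define $\rho_e:P\to H$ by $p\cdot e=e\rho_e(p)$. Then $\rho_{eh}=h^{-1}\rho_eh$.

Average a smooth connection on $E$ over $K_L$. Along horizontal paths $\rho_e|_{K_L}$ is constant, and hence so is $\rho_e|_L$. Thus all the $\rho_e|_L$ are conjugate to a single $\sigma$.

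The holomorphic $H$-equivariant map $e\mapsto d\rho_e|_{\mathfrak l}$ therefore takes values in one orbit $H/Z\subset\operatorname{Hom}(\mathfrak l,\mathfrak h)$, which is a locally closed submanifold. So
$$E_Z=\{e:\rho_e|_L=\sigma\}$$
is a holomorphic reduction to $Z$. Put $\varphi_e=d\rho_e|_{\mathfrak u}$. Conversely, since $U$ is unipotent, a triple defines a holomorphic action by
$$\rho_e(\exp(a)\,l)=\exp(\varphi_e(a))\,\sigma(l)\qquad(e\in E_Z).$$
These constructions are functorial and mutually inverse.

**(2)⇔(4).** The tensor equivalence between $(Q,\mathcal K)$-bundles and $P$-equivariant vector bundles [ABG, Theorem 3.2] holds on any $X$. It is the preceding construction for general linear groups, written in isotypic components. So $E$ gives a torsor $W\mapsto E(W)$.

Conversely, let $\Psi$ be a torsor, viewed as a functor to $P$-equivariant vector bundles. Fix a faithful $H$-module $R$. By [De, Proposition 3.1], $H$ is the stabilizer in $GL(R)$ of an element $t$ of a finite sum of spaces $R^{\otimes a}\otimes R^{*\otimes b}$, and every $H$-module is a summand of such a sum. Applying $\Psi$ to $t$ gives a $P$-invariant holomorphic tensor field $\Psi(t)$ on $\Psi(R)$.

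For each $x$, the fibre functor $W\mapsto\Psi(W)_x$ is isomorphic to the forgetful functor [DM, Theorem 3.2]. So in every frame, $\Psi(t)$ lies in the orbit $GL(R)t\cong GL(R)/H$. The frames in which it equals $t$ form a $P$-invariant holomorphic $H$-reduction $E$.

The fibre $E_x$ is the set of isomorphisms between the two fibre functors. This gives natural $P$-equivariant fibrewise isomorphisms $E(W)\to\Psi(W)$, compatible with tensor products. They are holomorphic for tensor spaces, hence for their summands, hence for all $W$. If $\Psi$ comes from a principal bundle, the construction returns that bundle. ∎

## 4. Proof of Theorem B

In this section $\mathcal G$ and $\Omega$ are arbitrary.

**Lemma 4.1.** *Every line bundle $\mathcal L$ on $M$ has a positive power of the form $\pi^*B\otimes\mathcal L_\chi$.*

*Proof.* The characters of $P$ have finite index in $\operatorname{Pic}Y=H^2(Y,\mathbb Z)$. Since $G$ and $X$ are connected, the class of $\mathcal L|_{M_x}$ is independent of $x$. So some $\mathcal L^k\otimes\mathcal L_\chi^{-1}$ is trivial on every fibre. By Grauert's base change theorem it is a pullback. ∎

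Let $S\subset V$ be a $P$-invariant saturated subsheaf. Local sections of $r:\mathcal G\to M$ identify $\widetilde V$ with $\pi^*V$, and the transition maps preserve $\pi^*S$. This defines a saturated subsheaf $\widetilde S\subset\widetilde V$. If $P$ acts on $\det S$ by $\chi$, then $\det\widetilde S=\pi^*\det S\otimes\mathcal L_\chi$. Hence
$$\deg\widetilde S=\deg_\tau S.\tag{4.1}$$

A local section of $\widetilde V$ is a map $s$ from an open subset of $\mathcal G$ to $V$, over $X$, with $s(gp)=p^{-1}s(g)$. A local section $\xi$ of $\operatorname{ad}\mathcal G$ is a $G$-invariant vertical vector field on $\mathcal G$. So the derivative $\xi s$ is again a local section of $\widetilde V$.

Let $\mathcal S\subset\widetilde V$ be saturated. The class of $\xi s$ modulo $\mathcal S$ is $\mathcal O_X$-linear in $\xi$, and by the Leibniz rule it is $\mathcal O_M$-linear in $s\in\mathcal S$. We obtain a homomorphism
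$$\beta_{\mathcal S}:\pi^*\operatorname{ad}\mathcal G\otimes\mathcal S\to\widetilde V/\mathcal S .$$
It plays the role of the second fundamental form in the Grauert–Mülich theorem.

**Lemma 4.2.** *If $\beta_{\mathcal S}=0$, then $\mathcal S=\widetilde S$ for a $P$-invariant saturated $S\subset V$.*

*Proof.* The saturated subsheaf $r^*\mathcal S\subset q^*V$ is a subbundle outside a proper analytic subset. The complement of this subset meets each fibre of $q$ in a connected or empty set. Since $\beta_{\mathcal S}=0$, the subspace $(r^*\mathcal S)_g\subset V_{q(g)}$ is constant on these sets.

Thus $r^*\mathcal S$ agrees generically with each of its right translates by $G$. Being saturated, it agrees with them everywhere. It is therefore $q^*S$ for a saturated $S\subset V$, obtained locally by restricting to a section of $q$. Finally, $(r^*\mathcal S)_{gp}=p^{-1}(r^*\mathcal S)_g$ shows that $S$ is $P$-invariant. ∎

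**The slope bound, and (b)⇒(c).** Let $\mathcal S_i$ be the Harder–Narasimhan filtration of $\widetilde V$, with slopes $\mu_1>\mu_2>\cdots$. If $\beta_{\mathcal S_i}\ne0$, self-duality of $\operatorname{ad}\mathcal G$ gives a nonzero map
$$\mathcal S_i\to\pi^*\operatorname{ad}\mathcal G\otimes(\widetilde V/\mathcal S_i).$$
Its image has slope at least $\mu_i$, and at most $\kappa+\mu_{i+1}$ by Lemma 2.1. So $\mathcal S_i$ is induced whenever $\mu_i-\mu_{i+1}>\kappa$.

By (4.1), this cannot occur if $V$ is $\tau$-semistable. This proves the bound, which is attained in Example 8.1. If (b) holds then $\kappa=0$, so every $\mathcal S_i$ is induced.

**(c)⇒(b).** The bundle $\pi^*\operatorname{ad}\mathcal G$ is induced in two ways:
$$\text{from }\operatorname{ad}\mathcal G\text{ with trivial $P$-action, and from }X\times\mathfrak g\text{ with the adjoint action.}\tag{4.2}$$
By (c), its maximal destabilizing subsheaf is both $\pi^*S$ and $\widetilde{S'}$, with $S\subset\operatorname{ad}\mathcal G$ and $S'\subset\mathcal O_X\otimes\mathfrak g$.

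For general $x$, every $g\in\mathcal G_x$ then carries $S'_x\subset\mathfrak g$ onto the same subspace $S_x$. So $S'_x$ is an ideal. As $\mathfrak g$ has finitely many ideals, $S=\mathcal G(\mathfrak i)$ for a fixed ideal $\mathfrak i$. This bundle has degree zero, so $\kappa=0$.

**(b)⇒(a).** A destabilizing subsheaf of $\operatorname{ad}\mathcal G$ would pull back to one on $M$, so $\mathcal G$ is semistable. Let $\mathfrak p_\alpha\supset\mathfrak p$ be the maximal parabolic subalgebra attached to $\alpha\in\Sigma$. The $P$-module $\mathfrak g/\mathfrak p_\alpha$ induces a quotient of $\pi^*\operatorname{ad}\mathcal G$, and its determinant is a positive multiple of $\varpi_\alpha$. Hence $d_\alpha\ge0$.

**(a)⇒(b).** Let $\mathcal S\subset\pi^*\operatorname{ad}\mathcal G$ have rank $s$. By Lemma 4.1 write
$$(\det\mathcal S)^k=\pi^*B\otimes\mathcal L_\chi^{-1},\qquad k>0.$$
This line bundle maps nontrivially to $\pi^*\mathcal G(R)$, where $R=(\wedge^s\mathfrak g)^{\otimes k}$. Pushing forward gives a nonzero map
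$$B\to\mathcal G(R\otimes W_\chi),\qquad W_\chi=H^0(Y,G\times^P\mathbb C_\chi).$$
In particular $W_\chi\neq0$. By Borel–Weil, $\chi$ is dominant, so $\deg\mathcal L_\chi\ge0$. By Lemma 2.2 the target is semistable of degree zero, so $\deg B\le0$. Hence $\deg\mathcal S\le0$.

Finally, (c) and (4.1) show that $E(W)$ is $\tau$-semistable exactly when $\widetilde E(W)$ is semistable. Lemma 2.2 gives the statement for principal bundles. ∎

## 5. A metric for which the reduction is exact

**Lemma 5.1.** *If all $d_\alpha>0$, an adapted inner product exists.*

*Proof.* For any invariant inner product, $t=\sum[e_j^*,e_j]$ is independent of the orthonormal basis. It is $K_L$-invariant, so it lies in the centre of $\mathfrak l$. We need $\varpi_\alpha(t)=d_\alpha$ for $\alpha\in\Sigma$.

Let $\mathfrak u_\alpha$ be the sum of the $\mathfrak g_{-\gamma}$ for which $\gamma-\alpha$ is a combination of simple roots of $L$. Let $\mathfrak u'$ be the sum of the remaining root spaces of $\mathfrak u$. These $L$-submodules are orthogonal for the Hermitian product given by the Killing form. Let $t_\alpha$ and $t'$ be their contributions to $t$.

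For $0\ne e\in\mathfrak g_{-\gamma}$, the bracket $[e^*,e]$ is a positive multiple of $\gamma^\vee$. Hence $\varpi_\alpha(t_\alpha)>0$, and $\varpi_\beta(t_\alpha)=0$ for $\beta\in\Sigma\setminus\{\alpha\}$.

Rescaling the summands realizes $t=\sum c_\alpha t_\alpha+c't'$ for any positive $c_\alpha,c'$. Take $c'$ small and
$$c_\alpha=\frac{d_\alpha-c'\varpi_\alpha(t')}{\varpi_\alpha(t_\alpha)}.\qquad∎$$

Assume $(\ast)$ for the rest of this section. By Lemma 2.3, $\mathcal G$ has a $K$-reduction $\mathcal G_K$ whose Chern connection $\theta$ satisfies
$$F_\theta\wedge\omega^{n-1}=0.\tag{5.1}$$
We have $M=\mathcal G_K/K_L$. Using an adapted orthonormal basis, write on $\mathcal G_K$
$$\theta=\theta_{\mathfrak l}+\sum_j(\bar\zeta_j\,e_j-\zeta_j\,e_j^*).$$
On $\mathcal G$, the form $\theta$ modulo $\mathfrak p$ has type $(1,0)$ and vanishes on $P$-orbits. So at each point the $\zeta_j$ are pullbacks of $(1,0)$-covectors on $M$. Together with the $(1,0)$-covectors from $X$, they span all such covectors. Thus
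$$\Omega_0=\pi^*\omega+\eta,\qquad\eta=i\sum_j\zeta_j\wedge\bar\zeta_j,$$
descends to a Hermitian metric on $M$. It is analogous to the balanced metrics on twistor spaces [Mi].

**Lemma 5.2.** *The metric $\Omega_0$ is Gauduchon.*

*Proof.* The form $\Omega_0^{N-1}$ is a constant linear combination of $\omega^n\wedge\eta^{m-1}$ and $\omega^{n-1}\wedge\eta^m$.

Compute $d\eta^k$ using $d\theta=F_\theta-\frac12[\theta,\theta]$. The result has two parts. Each term of the first contains a component of $F_\theta$. The second is the Maurer–Cartan expression for the derivative of the invariant form $\eta^k$ on $Y$.

The second part vanishes for $k=m$ by degree. It also vanishes for $k=m-1$: since $K_L$ fixes no nonzero tangent vector, $Y$ has no nonzero invariant $(2m-1)$-form. By (5.1),
$$\omega^n\wedge d\eta^{m-1}=0,\qquad\omega^{n-1}\wedge d\eta^m=0.$$
So $\omega^n\wedge\eta^{m-1}$ is closed, and $\bar\partial(\omega^{n-1}\wedge\eta^m)=\bar\partial\omega^{n-1}\wedge\eta^m$. Applying $d$ gives
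$$\partial\bar\partial(\omega^{n-1}\wedge\eta^m)=\partial\bar\partial\omega^{n-1}\wedge\eta^m-\bar\partial\omega^{n-1}\wedge d\eta^m.$$
The first term vanishes because $\omega$ is Gauduchon. The second vanishes because it has degree $2n+1$ in the directions of $X$. ∎

Let $E=(\sigma,E_Z,\varphi)$, and let $E_h\subset E_Z$ be a reduction to $C\cap Z$. Then $E_hC\subset E$ is a $K_L$-invariant reduction to $C$. It induces a metric $\tilde h$ on $\widetilde E=(\mathcal G_K\times_XE)/K_L$.

**Proposition 5.3.** *After pullback to $\mathcal G_K\times_XE_h$,*
$$i\Lambda_{\Omega_0}F_{\tilde h}=i\Lambda_\omega F_h+\sum_j[\varphi(e_j),\varphi(e_j)^*]+\sigma(\tau).$$

*Proof.* Let $A$ be the Chern connection of $h$, extended to $E$. For $e\in E_h$, let $\psi_e:\mathfrak g\to\mathfrak h$ be the complex linear map that equals $d\rho_e$ on $\mathfrak p$ and satisfies $\psi_e(a^*)=\psi_e(a)^*$. We claim that the Chern connection of $\tilde h$ pulls back to
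$$\mathbb A=A+\psi(\theta).$$

Let $\theta_{\mathfrak p}$ be the $\mathfrak p$-component of $\theta$. On $\mathcal G\times_XE$, the form $A+d\rho_e(\theta_{\mathfrak p})$ has type $(1,0)$. On the tangent vector to a $P$-orbit generated by $a\in\mathfrak p$, its value is $-d\rho_e(a)+d\rho_e(a)=0$. Its restriction to $\mathcal G_K\times_XE$ is $K_L$-invariant. It therefore descends to a connection of type $(1,0)$ on $\widetilde E$.

Adding the tensorial $(1,0)$-form $-\sum\zeta_j\,\varphi(e_j)^*$ gives $\mathbb A$. This is still of type $(1,0)$, and it is $\mathfrak c$-valued on $\mathcal G_K\times_XE_h$. The claim follows.

Put $D(a,b)=[\psi a,\psi b]-\psi[a,b]$. The structure equation gives
$$F_{\mathbb A}=F_A+\psi(F_\theta)+(d_A\psi)\wedge\theta+\tfrac12D(\theta,\theta).$$
The second term has zero contraction with $\Omega_0$, by (5.1). So does the third: as $d_A\psi$ vanishes on $\mathfrak l$, this term is a sum of products of a covector from $X$ with some $\zeta_j$ or $\bar\zeta_j$.

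The form $D$ vanishes on $\mathfrak p\times\mathfrak p$, because $d\rho_e$ is a homomorphism. By conjugation it also vanishes on pairs from the opposite parabolic subalgebra. Hence
$$\tfrac12D(\theta,\theta)=-\sum_{j,k}\zeta_j\wedge\bar\zeta_k\,D(e_j^*,e_k).$$
Applying $i\Lambda_{\Omega_0}$ gives
$$-\sum_jD(e_j^*,e_j)=\sum_j[\varphi(e_j),\varphi(e_j)^*]+\psi\Big(\sum_j[e_j^*,e_j]\Big).$$
The last term is $\sigma(\tau)$, since the inner product is adapted. ∎

**Corollary 5.4.** *The metrics $\Omega_0$ and $\Omega$ give the same degree to every coherent sheaf on $M$.*

*Proof.* The form $\pi_*\Omega_0^{N-1}$ is a constant multiple of $\omega^{n-1}$, so the degrees agree on pullbacks. With our normalization, the $\Omega_0$-degree is the mean value of $i\Lambda_{\Omega_0}F$.

Apply Proposition 5.3 with $H=\mathbb C^*$, $\sigma=\chi$, $\varphi=0$ and the trivial metric. It shows that $\mathcal L_\chi$ has $\Omega_0$-degree $\chi(\tau)$, which is its $\Omega$-degree. Now apply Lemma 4.1 to determinants. ∎

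## 6. Proof of Theorem C

For a holomorphic vector-valued function $f$ on $\mathcal G_x$, set
$$\operatorname{Av}(f)=\int_Kf(gk)\,dk,$$
using Haar probability measure. The function $(a,b)\mapsto\int_Kf(gakb)\,dk$ is holomorphic on $G\times G$ and constant on $K\times K$, hence constant. So $\operatorname{Av}(f)$ is independent of $g\in\mathcal G_x$ and is unchanged by right translation of $f$ by $G$. Local sections of $q$ show that averaging preserves holomorphic dependence on $x$.

**Lemma 6.1.** *For arbitrary $\mathcal G$ and $\Omega$, if $\widetilde V$ is polystable then $V$ is $\tau$-polystable.*

*Proof.* By (4.1), $V$ is $\tau$-semistable. Suppose $S$ is a nonzero proper invariant saturated subsheaf of the same $\tau$-slope. By (F1), $\widetilde S$ is a direct summand of $\widetilde V$. In particular $S$ is a subbundle.

A retraction $\widetilde V\to\widetilde S$ is a holomorphic map $s:\mathcal G\to\operatorname{Hom}(V,S)$ over $X$ with
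$$s(gp)=p^{-1}s(g)p,\qquad s(g)|_S=\mathrm{Id}.$$
Then $\operatorname{Av}(s)$ is a $P$-equivariant holomorphic retraction $V\to S$. So $V$ splits equivariantly, and both summands induce polystable bundles. Conclude by induction on the rank. ∎

Whenever all $d_\alpha>0$, the construction of §5 also applies to the trivial $G$-bundle, with the same $\omega$ and the same adapted inner product. It gives a $K$-invariant product Gauduchon metric on $X\times Y$ whose parameters are again $(\omega,\tau)$. We write $E^\times$ for the bundle induced by $E$ on this product. Proposition 5.3 gives the *same* equation (V) for $E^\times$ as for $\widetilde E$.

**Lemma 6.2.** *If all $d_\alpha>0$ and $V$ is $\tau$-polystable, then $V^\times$ is polystable.*

*Proof.* We may assume that $V$ is $\tau$-stable. By Theorem B, $V^\times$ is semistable, say of slope $\mu$. Among the direct sums of saturated stable subsheaves of slope $\mu$, choose one, $\mathcal S\subset V^\times$, of maximal rank. It is nonzero and reflexive, and has the same degree as its saturation. Hence it is saturated.

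Any other saturated stable subsheaf of slope $\mu$ maps to $V^\times/\mathcal S$ either injectively or by zero. Injectivity would contradict maximality. So $\mathcal S$ is the sum of all such subsheaves, and is therefore $K$-invariant.

Differentiating the $K$-action gives $\beta_{\mathcal S}=0$. Lemma 4.2, (4.1) and $\tau$-stability force $\mathcal S=V^\times$. ∎

**Proof of Theorem C.** Lemma 5.1 gives an adapted inner product, and Lemma 2.3 gives (3)⇔(4).

Assume (2). By Proposition 5.3, $\tilde h$ is HE for $\Omega_0$. So $\widetilde E(W)$ is $\Omega_0$-polystable for $W=\mathfrak h$ and for every irreducible $W$. By Corollary 5.4 these bundles are $\Omega$-polystable. This gives (3), and Lemma 6.1 gives (1).

Assume (1) or (3). Then $\operatorname{ad}E$ is $\tau$-polystable. Under (1), this holds because the irreducible summands of $\mathfrak h$ are self-dual and so give bundles of $\tau$-degree zero. Under (3), it is Lemma 6.1. By Lemma 6.2, $E^\times$ is polystable. By Lemma 2.3 it has a $K$-invariant HE metric.

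This metric is induced by a $K_L$-invariant section of $E/C=E_Z\times^Z(H/C)$. Such a section takes values in the fixed set of $\sigma(K_L)$ in $H/C$. The $C$-equivariant diffeomorphism $\exp:i\mathfrak c\to H/C$ identifies that fixed set with $Z/(C\cap Z)$. So the metric comes from a reduction $h$ of $E_Z$ to $C\cap Z$. Proposition 5.3, applied on $X\times Y$, shows that $h$ solves (V). This proves (2).

Finally, let $V$ be a $\tau$-polystable vector bundle. By Lemma 6.2 and (F1), the frame bundle of $V^\times$ is polystable. The argument just given solves (V) on the frame bundle of $V$, so $\widetilde V$ is polystable. The converse is Lemma 6.1. ∎

**Proposition 6.3.**

1. *Condition $(\ast)$ holds if and only if $\pi^*\mathcal G$ is polystable.*
2. *Suppose every $\tau$-polystable vector bundle induces a polystable bundle on $M$. Then each half of $(\ast)$ implies the other. If $n\le2$, both halves hold.*

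*Proof.* (1) If $(\ast)$ holds, apply Theorem C to $\operatorname{ad}\mathcal G$ with trivial action. Conversely, suppose $\pi^*\mathcal G$ is polystable. Then $\mathcal G$ is polystable by Lemma 6.1, and $d_\alpha\ge0$ by Theorem B.

If $d_\alpha=0$, the quotient of $\pi^*\operatorname{ad}\mathcal G$ induced by $\mathfrak g/\mathfrak p_\alpha$ has degree zero, so it splits off. On a fibre of $\pi$ it is then a summand of a trivial bundle, hence trivial. But its determinant on that fibre is nontrivial.

(2) Use the two descriptions (4.2). If $\mathcal G$ is polystable, then $\operatorname{ad}\mathcal G$ with trivial action is $\tau$-polystable. If all $d_\alpha>0$, then $X\times\mathfrak g$ is $\tau$-polystable by Lemma 6.1, because it induces a trivial bundle on $X\times Y$. In either case the hypothesis makes $\pi^*\mathcal G$ polystable, and (1) applies.

Let $n\le2$, and let the character $\chi$ be a positive multiple of $\varpi_\alpha$. The degree zero bundle $\pi_*\mathcal L_\chi=\mathcal G(W_\chi)$ contains a saturated stable subsheaf $S$ with $\mu(S)\ge0$. It is reflexive, hence locally free. By hypothesis $\pi^*S$ is polystable, and it maps nontrivially to $\mathcal L_\chi$.

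If $\deg\mathcal L_\chi\le0$, both slopes are zero and $\mathcal L_\chi$ is a summand of $\pi^*S$. This is impossible on a fibre. So all $d_\alpha>0$, and $(\ast)$ follows. ∎

For $n\ge3$, I do not know whether polystability can be preserved for all vector bundles when both halves of $(\ast)$ fail.

## 7. Proof of Theorem D

For a $G$-module $W$ and a $P$-equivariant vector bundle $V$, Frobenius reciprocity gives
$$\operatorname{Hom}_G\big(W,H^0(X\times Y,V^\times)\big)=\operatorname{Hom}_P\big(W,H^0(X,V)\big).\tag{7.1}$$
Taking $V=\operatorname{ad}E$ and $W=\mathbb C$ or $\mathfrak g$ proves necessity for trivial $\mathcal G$.

Now assume $\operatorname{Hom}_P(\mathfrak g,\mathfrak a)=0$. Give $\mathcal G$ and its associated bundles on $X$ the trivial $P$-action.

**Step 1.** *For every nontrivial irreducible $G$-module $W$,*
$$\operatorname{Hom}_P\big(W,H^0(X,\mathcal G(W)\otimes\operatorname{ad}E)\big)=0.\tag{7.2}$$

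We use a holonomy argument going back to Kostant [Ko]. Consider the $(G\times H)$-bundle $\mathcal B=(\mathcal G\times_XE)^\times$ on $X\times Y$. The HE metric of $\mathcal G$ and a solution of (V) give it an HE metric invariant under the action of $K$.

For $\xi\in\mathfrak k$, let $\hat\xi$ be the vector field generated on the compact reduction of $\mathcal B$. Let $\Phi_\xi$ be the value of the connection form on $\hat\xi$. It is a section of the compact adjoint bundle, and invariance of the connection gives
$$\nabla\Phi_\xi=-\iota_{\hat\xi}F.$$

The holonomy Lie algebras form a parallel $K$-invariant subbundle $\mathfrak{hol}$ that contains all values of $F$. So the component $\Phi_\xi^\perp$ orthogonal to $\mathfrak{hol}$ is parallel, hence holomorphic. We obtain a $K$-equivariant linear map
$$\mathfrak k\to H^0(X\times Y,\operatorname{ad}\mathcal B)=H^0(X,\operatorname{ad}\mathcal G)\oplus H^0(X\times Y,\operatorname{ad}E^\times),\qquad\xi\mapsto\Phi_\xi^\perp.$$
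Its first component vanishes because $\mathfrak k$ is semisimple and the first summand is a trivial module. Its second component vanishes by (7.1) and the hypothesis. Thus $\Phi_\xi$ takes values in $\mathfrak{hol}$.

By (F1), every holomorphic section $s$ of $(\mathcal G(W)\otimes\operatorname{ad}E)^\times$ is parallel, so $\mathfrak{hol}$ annihilates it. Therefore $\hat\xi s=-\Phi_\xi\cdot s=0$. So $K$, and hence $G$, acts trivially on these sections. Now (7.1) gives (7.2).

**Step 2.** Let $s\in H^0(M,\operatorname{ad}\widetilde E)$, viewed as a map $\mathcal G\to\operatorname{ad}E$ with $s(gp)=p^{-1}s(g)$. For $w\in W$ define
$$s_W(w)=\operatorname{Av}\big(g\mapsto[g,w]\otimes s(g)\big)\in H^0(X,\mathcal G(W)\otimes\operatorname{ad}E).$$
Right translation by $p$ gives $s_W(w)=p^{-1}s_W(pw)$, so $s_W$ is $P$-equivariant. By (7.2), it vanishes for every nontrivial irreducible $W$. That is,
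$$\int_Kkw\otimes s(gk)\,dk=0\qquad\text{for all }g\in\mathcal G,\ w\in W.$$
By the Peter–Weyl theorem, $k\mapsto s(gk)$ is constant. Being holomorphic, $s$ is constant on the fibres of $q$. It is therefore an element of $\mathfrak a^P$. The opposite inclusion is clear. ∎

In particular, under $(\ast)$, if $E^\times$ is stable on $X\times Y$ then $\widetilde E$ is stable on $M$.

## 8. Examples

**8.1. The slope bound is attained.** Let $X$ be a curve, $G=SL_2$, and $\mathcal G$ the $SL_2$-bundle of $B\oplus B^{-1}$, with $\deg B=a>0$. Then $\kappa=2a$. The nonzero map $\pi^*B\to\mathcal L_{\varpi_\alpha}$ gives $d_\alpha\ge a$.

Let $V=X\times\mathbb C^2$ with the standard action. Its only invariant saturated subsheaf of rank one has $\tau$-degree $-d_\alpha$, so $V$ is $\tau$-stable. The two slopes of $\widetilde V=\pi^*(B\oplus B^{-1})$ differ by exactly $\kappa$.

**8.2. Cases with no condition on the metric.** Suppose $\mathcal G$ comes from a homomorphism $\pi_1(X)\to K$. Then $\pi^*\mathcal G$ is polystable for every $\Omega$, so Theorems B–D apply to every Gauduchon metric on $M$. This covers all products $X\times Y$, and by (5.1) all polystable $\mathcal G$ over curves.

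**8.3. A non-flat example with an explicit wall.** Let $X=\mathbb P^2$, $G=PGL_2$, and $M=\mathbb P(T_X)$, the manifold of full flags in $\mathbb C^3$. The bundle $\mathcal G$ is stable and not flat, and $M$ has no nonzero vertical holomorphic vector field.

Let $h_1,h_2$ be the hyperplane classes of the two projections to $\mathbb P^2$, the first being $\pi$. Then
$$h_1^3=h_2^3=0,\qquad h_1^2h_2=h_1h_2^2=1,\qquad c_1(T_{M/X})=2h_2-h_1.$$
Since $T_{M/X}=\mathcal L_\alpha$, for a Kähler class $ah_1+bh_2$ the number $d_\alpha$ has the sign of
$$(2h_2-h_1)(ah_1+bh_2)^2=2a^2+2ab-b^2.$$
By Theorem B, dimensional reduction preserves all Harder–Narasimhan filtrations exactly when $b\le(1+\sqrt3)a$. By Theorem C and Proposition 6.3, it preserves polystability exactly when $b<(1+\sqrt3)a$.

In the latter range, Theorem D with trivial $P$-action shows that every stable principal bundle on $\mathbb P^2$ pulls back to a stable bundle on $M$. Outside that range this fails for $\mathcal G$ itself.
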